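\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\poly}{\operatorname{Pol}}
\newcommand{\qsym}{\operatorname{QSym}}
\newcommand{\eqsym}{\operatorname{EQSym}}
\newcommand{\qsc}{\operatorname{QSCoinv}}
\newcommand{\eqsc}{\operatorname{EQSCoinv}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rope}[1]{\mathsf R_{#1}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\mathbf t}
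\newcommand{\by}{\mathbf y}
\newcommand{\dd}{\mathsf d}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{Quasisymmetric coinvariants in many alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quasisymmetric coinvariants in any number of alphabets by regarding their defining ideal as the equation of a word in a free group. For the equivariant ring we obtain a complete description. Over the integers, its ideal is the full ideal of a union of Catalan many diagonals, and we give a monomial basis, the Hilbert series, and a basis of harmonics.

For the ordinary diagonal coinvariants of Aval--Bergeron--Bergeron we determine the fraction of each isotypic component of the polynomial ring that survives in the quotient. For every partition $\lambda$ it is $\max(0,\,2-s_\lambda(1^{n+1})/s_\lambda(1^n))$, up to an error of at most $4/\sqrt n$. The error is exponentially small away from the wall $s_\lambda(1^{n+1})=2s_\lambda(1^n)$.
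\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quotient of $\QQ[x_1,\dots,x_n]$ by the ideal of quasisymmetric polynomials without constant term has Catalan dimension \cite{ABB04}. This ring is now well understood. Nadeau--Spink--Tewari \cite{NST} equipped it with divided differences and a basis of harmonics. With Bergeron and Gagnon they then found an equivariant deformation and a geometric model \cite{BGNST1,BGNST2}.

For symmetric polynomials the next step was to pass to several alphabets. With two alphabets this led to Haiman's $(n+1)^{n-1}$ theorem \cite{Hai}. Aval--Bergeron--Bergeron \cite{ABB06} proposed the same step for quasisymmetric polynomials, and there progress has been slow. The divided differences of \cite{NST} do not carry over, because they rely on the ideal of the origin being principal.

In this paper we treat all numbers of alphabets at once. Both the ordinary and the equivariant ideal are cut out by a single noncommutative equation $g_1^{\pm1}\cdots g_N^{\pm1}=1$. After a degeneration, all of these equations become the same one, and a form of divided difference becomes available again. This gives an upper bound which is exact for the equivariant ring. A $q$-deformation gives a lower bound for the ordinary ring, and the two bounds turn out to be close.

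\subsection*{Background and results}
Fix $r\ge1$. Let $\bx_i=(x_i^{(1)},\dots,x_i^{(r)})$, and let $\poly_n$ be the polynomial ring in $\bx_1,\dots,\bx_n$. For nonconstant monomials $b_1,\dots,b_k$ in $r$ variables put
\[
M_{b_1\cdots b_k}=\sum_{1\le i_1<\dots<i_k\le n}b_1(\bx_{i_1})\cdots b_k(\bx_{i_k}).
\]
These span the \emph{diagonally quasisymmetric polynomials}. Those with $k\ge1$ generate an ideal $\qsym_n^+$, and we set $\qsc_n=\poly_n/\qsym_n^+$.

Over $\QQ$, the group $\GL_r$ acts on the quotient by mixing the alphabets. The construction is a polynomial functor of $\QQ^r$. Hence the multigraded Hilbert series has the form
\[
\sum_\lambda c_\lambda(n)\,s_\lambda(q_1,\dots,q_r),
\]
with multiplicities $c_\lambda(n)$ that do not depend on $r$. By the Cauchy identity, the corresponding multiplicity in $\poly_n$ is $s_\lambda(1^n)$.

\begin{question}[cf.\ \cite{ABB06,BCSZ}]\label{q:main}
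What are the quasisymmetric coinvariants in several alphabets? In particular, how large is $c_\lambda(n)$?
\end{question}

The case of a single row $\lambda$ is the theorem of \cite{ABB04}. The case of a single column corresponds to one anticommuting alphabet, and is due to Bergeron--Chan--Soltani--Zabrocki \cite{BCSZ}. For two alphabets, Li \cite{Li} studied the limit $n=\infty$, and for finite $n$ computed the part of degree one in one of the alphabets. Our first result applies to every $\lambda$ and every multidegree.

\begin{thm}\label{thm:wall}
Let $n\ge1$, and define $\gamma$ and $\rho$ in either of the following ways.
\begin{enumerate}
\item For a nonempty partition $\lambda$ with at most $n$ parts,
\[
\gamma=\frac{c_\lambda(n)}{s_\lambda(1^n)},\qquad
\rho=\frac{s_\lambda(1^{n+1})}{s_\lambda(1^n)}=\prod_{i=1}^n\Bigl(1+\frac{\lambda_i}{n+1-i}\Bigr).
\]
\item For a nonzero multidegree $a=(a_1,\dots,a_r)$,
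\[
\gamma=\frac{\dim(\qsc_n)_a}{\dim(\poly_n)_a},\qquad
\rho=\prod_{i=1}^r\Bigl(1+\frac{a_i}{n}\Bigr).
\]
\end{enumerate}
Put $\theta=4(\rho-1)/\rho^2$, so that $\theta<1$ unless $\rho=2$. Then
\[
0\le\gamma-\max(0,\,2-\rho)\le4\min\bigl(n^{-1/2},\ \theta^{(n-1)/2}\bigr).
\]
\end{thm}

Thus a single wall $\rho=2$ governs the quotient. On one side a definite fraction of the polynomial ring survives, and we know that fraction to exponential accuracy. On the other side only an exponentially small fraction survives. For two alphabets, in bidegree $(\alpha n,\beta n)$, the limiting fraction is $\max(0,\,1-\alpha-\beta-\alpha\beta)$.

Our second result is exact in all degrees. Introduce further points $\bt_1,\dots,\bt_n$, each with $r$ coordinates. Extending the definition of \cite{BGNST1}, we call $f(\bx;\bt)$ \emph{equivariantly quasisymmetric} if for $1\le i<n$ we have
\begin{equation}\label{eq:eqsym}
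f(\bx_1,\dots,\bx_{i-1},\bt_i,\by,\bx_{i+2},\dots;\bt)=f(\bx_1,\dots,\bx_{i-1},\by,\bt_i,\bx_{i+2},\dots;\bt).
\end{equation}
Let $\eqsym_n^+$ be the ideal generated by the differences $f(\bx;\bt)-f(\bt;\bt)$ for such $f$, and let $\eqsc_n$ be the quotient.

Place the points on a line in the order $\bx_1,\bt_1,\bx_2,\bt_2,\dots,\bx_n,\bt_n$. Each noncrossing perfect matching of these $2n$ points defines a \emph{noncrossing diagonal}, on which matched points are equal.

\begin{thm}\label{thm:noncrossing}
For all $n,r\ge1$, and over any commutative ring of coefficients, the following hold.
\begin{enumerate}
\item A polynomial lies in $\eqsym_n^+$ if and only if it restricts to the zero polynomial on every noncrossing diagonal.
\item A basis of $\eqsc_n$ is given by the monomials that involve at most half of the first $j$ points, for every $1\le j\le2n$.
\item With $H=\prod_{i=1}^r(1-q_i)^{-1}$, the multigraded Hilbert series of $\eqsc_n$ is
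\[
\sum_{d=0}^{n-1}\frac{n-d}{n+d}\binom{n+d}{d}(H-1)^dH^{n-d}.
\]
\end{enumerate}
\end{thm}

For $r=1$, part (1) is a consequence of the presentation of the equivariant cohomology of the quasisymmetric flag variety \cite{BGNST2}, which builds on \cite{BG,BGNST1}. Its symmetric analogue already fails for $n=r=2$ (Remark~\ref{rem:symmetric}). We prove (1) and (2) with the polynomial ring in $r$ variables replaced by any commutative augmented algebra whose augmentation ideal is a free module.

We do not obtain a closed formula for $c_\lambda(n)$, so Question~\ref{q:main} is answered exactly only in the equivariant setting. The error in Theorem~\ref{thm:wall}(1) is zero for rows and columns by \cite{ABB04,BCSZ}, but it is not zero in general (Remark~\ref{rem:error}). Beyond the wall the theorem gives only an upper bound.

\subsection*{Outline of article}
Table~\ref{tab:compare} compares the two rings. In Section~\ref{sec:words} we describe both ideals by words. In Section~\ref{sec:ballot} we find a spanning set that works for every word. In Section~\ref{sec:equivariant} we prove Theorem~\ref{thm:noncrossing} and construct the harmonics. Section~\ref{sec:coinvariants} contains the lower bound, and Section~\ref{sec:wall} contains the proof of Theorem~\ref{thm:wall}.

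\begin{table}[ht]
\caption{The ordinary and equivariant rings}\label{tab:compare}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
\S & & $\qsc_n$ & $\eqsc_n$\\ \hline
\ref{sec:words} & \textbf{Word} & $g_1g_2\cdots g_n$ & $g_1g_2^{-1}\cdots g_{2n-1}g_{2n}^{-1}$\\ \hline
\ref{sec:ballot} & \textbf{Upper bound} & ballot subsets of $[n]$ & ballot subsets of $[2n]$\\ \hline
\ref{sec:equivariant}, \ref{sec:coinvariants} & \textbf{Lower bound} & $q$-deformation & noncrossing diagonals\\ \hline
\ref{sec:equivariant}, \ref{sec:wall} & \textbf{Gap} & uniformly small & zero\\ \hline
\end{tabular}
\end{table}

\section{Quasisymmetry via words}\label{sec:words}

Until Section~\ref{sec:coinvariants} we work over a commutative ring $\kk$. Let $A=\kk\oplus\mm$ be a commutative $\kk$-algebra, where $\mm$ is an ideal that is free as a $\kk$-module, with basis $B$. Let $\varepsilon:A\to\kk$ be the projection. In the \emph{polynomial case}, $A=\kk[x^{(1)},\dots,x^{(r)}]$ and $B$ is the set of nonconstant monomials.

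We write $\poly_N=A^{\otimes N}$ and $[N]=\{1,\dots,N\}$. A \emph{monomial} of $\poly_N$ is a tensor $u_1\otimes\dots\otimes u_N$ with all $u_i\in B\cup\{1\}$. Its \emph{support} is $\{i:u_i\ne1\}$. We continue to write elements of $\poly_N$ as functions of $N$ points. Substitutions such as \eqref{eq:eqsym} then stand for the corresponding homomorphisms between tensor powers of $A$.

\subsection{The ideal of a word}
Take noncommuting variables $z_b$ for $b\in B$, commuting with $A$, and form the series
\[
g=1+\sum_{b\in B}b\,z_b,\qquad
g^{-1}=\sum_{k\ge0}(-1)^k\sum_{b_1,\dots,b_k\in B}b_1\cdots b_k\,z_{b_1}\cdots z_{b_k}.
\]
Let $g_i$ be the copy of $g$ with coefficients in the $i$th factor of $\poly_N$.

\begin{defn}
For a sequence of signs $s\in\{\pm1\}^N$, put $G_s=g_1^{s_1}\cdots g_N^{s_N}$. Let $I_s\subset\poly_N$ be the ideal generated by the coefficients of $G_s-1$.
\end{defn}

For a word $w=b_1\cdots b_k$ in the alphabet $B$, of length $|w|=k$, let $M_w=M_w^{(N)}$ be the coefficient of $z_{b_1}\cdots z_{b_k}$ in $g_1\cdots g_N$. This agrees with the notation of the introduction. For one alphabet it is the usual generating series for monomial quasisymmetric polynomials \cite{GKLLRT}. The $M_w$ with $|w|\le N$ are linearly independent, and the others are zero. We write $\qsym_N$ for their span. By definition,
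\[
\qsym_N^+=I_{(+,\dots,+)}.
\]

\subsection{The alternating word}
Label the factors of $\poly_{2n}$ by $\bx_1,\bt_1,\dots,\bx_n,\bt_n$, and let $\mathrm{alt}=(+,-,\dots,+,-)$.

Let $\pi$ be a noncrossing perfect matching of $[2n]$. Each arc of $\pi$ joins an odd position to an even one, so $\pi$ matches $\bx_i$ with $\bt_{\sigma(i)}$ for a permutation $\sigma=\sigma_\pi$. Let $\res_\pi:\poly_{2n}\to A^{\otimes n}$ be the substitution $\bx_i\mapsto\bt_{\sigma(i)}$. It multiplies together the two factors on each arc.

\begin{prop}\label{prop:inclusions}
We have $I_{\mathrm{alt}}\subset\eqsym_n^+\subset\bigcap_\pi\ker(\res_\pi)$.
\end{prop}

For one alphabet the second inclusion is in \cite{BGNST1}.

\begin{proof}
Both substitutions in \eqref{eq:eqsym} turn $g(\bx_i)g(\bt_i)^{-1}g(\bx_{i+1})$ into $g(\by)$. So the coefficients of $G_{\mathrm{alt}}$ are equivariantly quasisymmetric. Since $G_{\mathrm{alt}}(\bt;\bt)=1$, the first inclusion follows.

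For the second inclusion we prove a statement about sets. Let $t_1,\dots,t_n$ be elements of a set $\Omega$. Let $f$ be a function on $\Omega^n$ such that, for each $i<n$, its value is unchanged when $(t_i,y)$ in positions $i,i+1$ is replaced by $(y,t_i)$. We claim that
\[
f(t_{\sigma(1)},\dots,t_{\sigma(n)})=f(t_1,\dots,t_n)\qquad\text{for every }\sigma=\sigma_\pi .
\]
The inclusion follows by taking $\Omega$ to be the set of algebra maps $A\to A^{\otimes n}$, with $t_i$ the inclusion of the $i$th factor.

We induct on $n$, the case $n=1$ being trivial. For $n\ge2$, some arc of $\pi$ joins two adjacent positions, neither of which is $2n$. It joins $\bt_i$ to $\bx_i$ or to $\bx_{i+1}$, for some $i<n$. Let $\pi'$ be obtained by deleting this arc, let $t'$ be obtained by deleting $t_i$, and put
\[
f'(y_1,\dots,y_{n-1})=f(y_1,\dots,y_{i-1},t_i,y_i,\dots,y_{n-1}).
\]
In both cases, the value of $f$ prescribed by $\pi$ and $t$ equals the value of $f'$ prescribed by $\pi'$ and $t'$. Also $f'(t')=f(t)$. So it suffices to show that $f'$ satisfies the hypothesis for $t'$. This is inherited from $f$ except at the index $i-1$. There, displaying only positions $i-1,i,i+1$, we have
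\[
f(t_{i-1},t_i,y)=f(t_{i-1},y,t_i)=f(y,t_{i-1},t_i)=f(y,t_i,t_{i-1}).\qedhere
\]
\end{proof}

\section{Ballot monomials}\label{sec:ballot}

\begin{defn}
For $i\ge0$, a set $S\subset[N]$ is \emph{$i$-ballot} if $|S\cap[j]|\le(i+j)/2$ for all $j$. A monomial is $i$-ballot if its support is. We say \emph{ballot} for $0$-ballot.
\end{defn}

By the reflection principle, for $k\le N/2$ the number of ballot subsets of $[N]$ of size $k$ is
\[
\beta(N,k)=\binom Nk-\binom N{k-1}.
\]
The aim of this section is the following theorem.

\begin{thm}\label{thm:span}
For every $s\in\{\pm1\}^N$, the ballot monomials span $\poly_N/I_s$.
\end{thm}

\subsection{Trimming when $\mm^2=0$}
Assume throughout this subsection that $\mm^2=0$. Then $M_vM_w$ is the sum of the $M_u$ over the shuffles $u$ of $v$ and $w$, so $\qsym_i$ is a ring. Since $M_w^{(i+l)}=\sum_{w=w'w''}M^{(i)}_{w'}\otimes M^{(l)}_{w''}$, the submodule
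\[
P(i,l)=\qsym_i\otimes A^{\otimes l}\subset\poly_{i+l}
\]
is stable under multiplication by every $M_w$.

Let $\rope j:\poly_N\to\poly_{N-1}$ apply $\varepsilon$ to the $j$th factor. Fix $1\le i<N$. The element $(\rope i-\rope{i+1})f$ is killed by applying $\varepsilon$ to its $i$th factor. So it lies in $A^{\otimes(i-1)}\otimes\mm\otimes A^{\otimes(N-i-1)}$. For $b\in B$ we define $\tau_b(f)\in\poly_{N-2}$ to be the coefficient of $b$ in that factor. This is our substitute for the trimming operator $(\rope{i+1}-\rope i)/x_i$ of \cite{NST}.

\begin{lem}\label{lem:exact}
For $i,l\ge1$ there is an exact sequence
\[
0\longrightarrow P(i+1,l-1)\longrightarrow P(i,l)\xrightarrow{\ (\tau_b)\ }\bigoplus_{b\in B}P(i-1,l-1)\longrightarrow0,
\]
whose maps commute with multiplication by each $M_w$.
\end{lem}

\begin{proof}
Each $\rope j$ is a ring homomorphism taking $g_1\cdots g_N$ to $g_1\cdots g_{N-1}$. Since $\mm^2=0$, the series $g_i$ acts as $1$ on tensors whose $i$th factor lies in $\mm$. Hence $\tau_b(M_wf)=M_w\tau_b(f)$.

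For exactness we may assume $l=1$, since the remaining factors are untouched. The module $P(i,1)$ has a basis consisting of the $M_w^{(i)}\otimes1$ and the $M_w^{(i)}\otimes b$ with $|w|\le i$. We have
\[
M_{wb}^{(i+1)}=M_{wb}^{(i)}\otimes1+M_w^{(i)}\otimes b,
\]
and the first term vanishes when $|w|=i$. Therefore
\[
P(i,1)=\qsym_{i+1}\oplus\operatorname{span}\{M_w^{(i)}\otimes b:|w|\le i-1,\ b\in B\}.
\]
The $\tau_b$ kill the first summand. They map the second isomorphically onto $\bigoplus_b\qsym_{i-1}$, because $\tau_b(M_w^{(i)}\otimes b')=\delta_{b,b'}M_w^{(i-1)}$.
\end{proof}

\begin{prop}\label{prop:squarezero}
Modulo $\sum_{|w|\ge1}M_wP(i,l)$, the module $P(i,l)$ is spanned by the elements $1^{\otimes i}\otimes u$ with $u\in\poly_l$ an $i$-ballot monomial.
\end{prop}

\begin{proof}
We induct on $l$. For $l=0$, the module $\qsym_i$ is spanned by $1$ and the elements $M_w\cdot1$ with $|w|\ge1$.

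Let $l\ge1$. A monomial $1\otimes u$ is $i$-ballot exactly when $u$ is $(i+1)$-ballot. A monomial $b\otimes u$ is $i$-ballot exactly when $i\ge1$ and $u$ is $(i-1)$-ballot. If $i=0$, then $P(0,l)=P(1,l-1)$ and we are done.

If $i\ge1$, apply the inductive hypothesis to the outer terms of Lemma~\ref{lem:exact}. The submodule contributes the elements $1^{\otimes i}\otimes1\otimes u$ with $u$ an $(i+1)$-ballot monomial. The $b$th summand of the quotient contributes $1^{\otimes(i-1)}\otimes u$ with $u$ an $(i-1)$-ballot monomial, and this lifts to $1^{\otimes i}\otimes b\otimes u$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
Let $F_p\subset\poly_N$ be spanned by the monomials whose support has at most $p$ elements. Then $F_pF_{p'}\subset F_{p+p'}$. In the associated graded ring, two monomials with overlapping supports have product zero. So this ring is the $N$th tensor power of the algebra $\kk\oplus\mm$ with $\mm^2=0$.

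Let $G_{s,w}$ be the coefficient of $G_s$ at $w=b_1\cdots b_k$. A term in which some factor $g_i^{-1}$ supplies two or more letters lies in $F_{k-1}$. Hence $G_{s,w}\in F_k$, and
\[
G_{s,w}\equiv\sum_{i_1<\dots<i_k}s_{i_1}\cdots s_{i_k}\,b_1(\bx_{i_1})\cdots b_k(\bx_{i_k})\pmod{F_{k-1}}.
\]
The right side is the image of $M_w$ under the automorphism of the graded ring that multiplies the $i$th copy of $\mm$ by $s_i$. This automorphism changes monomials only by signs.

Let $u$ be a monomial whose support has size $p$. Apply Proposition~\ref{prop:squarezero} with $i=0$ and $l=N$ in the graded ring, and take the component of degree $p$. We obtain elements $f_w\in F_{p-|w|}$ and a linear combination $h$ of ballot monomials with
\[
u-h-\sum_{|w|\ge1}G_{s,w}f_w\in F_{p-1}.
\]
The theorem follows by induction on $p$.
\end{proof}

\section{Equivariant coinvariants and harmonics}\label{sec:equivariant}

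\subsection{Noncrossing diagonals}
Let $S\subset[2n]$ be ballot. Read the elements of $S$ as closing parentheses and the other positions as opening parentheses. Each $j\in S$ is then matched to a position $j^-<j$, giving $|S|$ noncrossing arcs. The unmatched positions are even in number, and none lies under an arc. Joining them in consecutive pairs completes these arcs to a noncrossing perfect matching $\pi_S$.

For a monomial $u$ with support $S$, define a linear functional $\ell_u$ on $\poly_{2n}$ in three steps. Apply $\varepsilon$ at the unmatched positions. Multiply the factors $j^-$ and $j$, for each $j\in S$. Then take the coefficient of $\bigotimes_{j\in S}u_j$. This functional factors through $\res_{\pi_S}$.

The next lemma is a familiar triangularity. It appears for one anticommuting alphabet in \cite{BCSZ}; compare also \cite{Kho} for $A=\ZZ[x]/(x^2)$.

\begin{lem}\label{lem:triangular}
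We have $\ell_u(u)=1$. If $v\ne u$ is a monomial with support $S'$ such that $|S'|\le|S|$ and $\ell_u(v)\ne0$, then $|S'|=|S|$ and $\sum_{j\in S'}j<\sum_{j\in S}j$.
\end{lem}

\begin{proof}
If $\ell_u(v)\ne0$, then $S'$ avoids the unmatched positions and meets each of the $|S|$ arcs. So it contains exactly one endpoint of each arc. If it contains all the right endpoints, then $\ell_u(v)=\delta_{u,v}$. Otherwise its sum is smaller than that of $S$.
\end{proof}

\begin{thm}\label{thm:general}
We have $I_{\mathrm{alt}}=\eqsym_n^+=\bigcap_\pi\ker(\res_\pi)$, and the ballot monomials form a $\kk$-basis of the quotient of $\poly_{2n}$ by this ideal.
\end{thm}

\begin{proof}
Let $f$ be a nonzero linear combination of ballot monomials. Among the monomials of $f$ with largest support, choose one, $u$, whose support has the smallest sum. By Lemma~\ref{lem:triangular}, $\ell_u(f)$ is the coefficient of $u$ in $f$, which is nonzero. So the ballot monomials are independent modulo $\bigcap_\pi\ker(\res_\pi)$.

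By Theorem~\ref{thm:span} they span modulo $I_{\mathrm{alt}}$. Both inclusions of Proposition~\ref{prop:inclusions} are therefore equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncrossing}]
Parts (1) and (2) are the polynomial case of Theorem~\ref{thm:general}. Put $h=H-1$, the Hilbert series of $\mm$. By (2), the Hilbert series of the quotient is $\sum_{k\le n}\beta(2n,k)h^k$. As a polynomial in $h$, this is the truncation of $(1-h)(1+h)^{2n}$ to degree at most $n$.

The number $\frac{n-d}{n+d}\binom{n+d}d$ is the coefficient of $z^d$ in $(1-2z)/(1-z)^{n+1}$, and it vanishes for $d=n$. Substituting $z=h/(1+h)$ and multiplying by $(1+h)^n$ gives
\[
\sum_{d=0}^{n-1}\frac{n-d}{n+d}\binom{n+d}dh^d(1+h)^{n-d}\equiv(1-h)(1+h)^{2n}\pmod{h^{n+1}}.
\]
The left side has degree at most $n$ in $h$, which proves (3).
\end{proof}

Setting all $\bt_i=0$ turns $G_{\mathrm{alt}}$ into $g(\bx_1)\cdots g(\bx_n)$. So Theorem~\ref{thm:general} also shows that $\eqsc_n$ specializes to $\qsc_n$ at $\bt=0$.

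\begin{eg}
For $n=2$ the ballot sets are $\varnothing$, $\{2\}$, $\{3\}$, $\{4\}$, $\{2,4\}$ and $\{3,4\}$. The Hilbert series is $1+3h+2h^2=2H^2-H$. This is the Hilbert series of the two diagonals $(\bx_1,\bx_2)=(\bt_1,\bt_2)$ and $(\bx_1,\bx_2)=(\bt_2,\bt_1)$, which meet where all four points agree.
\end{eg}

\begin{rem}\label{rem:symmetric}
Take $n=r=2$ over $\QQ$, and write $\bx_1-\bx_2=(u_1,u_2)$ and $\bt_1-\bt_2=(v_1,v_2)$. Consider the ideal generated by $f(\bx)-f(\bt)$ for diagonally \emph{symmetric} $f$. Modulo its linear forms, its quadratic part is spanned by the $u_iu_j-v_iv_j$. It therefore misses $u_1v_2-u_2v_1$, which vanishes on both diagonals.
\end{rem}

\subsection{Harmonics}
Consider the polynomial case over $\QQ$. Let $\boldsymbol\xi_1,\dots,\boldsymbol\xi_{2n}$ be $r$-tuples of variables dual to the $2n$ points, with the pairing $\langle f,p\rangle=(f(\partial_\xi)p)(0)$. The \emph{equivariant harmonics} are the polynomials $p(\xi)$ orthogonal to $\eqsym_n^+$.

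\begin{cor}
A basis of the equivariant harmonics is given by the products
\[
p_u=\prod_{j\in S}u_j(\boldsymbol\xi_{j^-}+\boldsymbol\xi_j),
\]
where $u$ ranges over the ballot monomials of $\poly_{2n}$ and $S$ is the support of $u$.
\end{cor}

\begin{proof}
The functional $\langle\,\cdot\,,p_u\rangle$ is $\ell_u$ times a product of factorials, so $p_u$ is harmonic. By Lemma~\ref{lem:triangular}, in each degree these functionals pair with the basis of Theorem~\ref{thm:general} through an invertible triangular matrix.
\end{proof}

\section{Coinvariants}\label{sec:coinvariants}

From now on we are in the polynomial case over $\QQ$. To treat both parts of Theorem~\ref{thm:wall} together, let $\dd(W)$ denote one of two invariants of a polynomial representation $W$ of $\GL_r$. In case (1) we take $r\ge\ell(\lambda)$, and $\dd(W)$ is the dimension of the space of highest weight vectors of weight $\lambda$. In case (2) it is the dimension of the weight space of weight $a$. Put
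\[
D(j)=\dd(A^{\otimes j}),\qquad e_k=\dd(\mm^{\otimes k}),\qquad\text{so that}\qquad D(j)=\sum_k\binom jke_k.
\]
Explicitly,
\begin{equation}\label{eq:D}
D(j)=s_\lambda(1^j)\qquad\text{or}\qquad D(j)=\prod_{i=1}^r\binom{j+a_i-1}{a_i}.
\end{equation}
In both cases $\gamma=\dd(\qsc_n)/D(n)$ and $\rho=D(n+1)/D(n)$. The product formula for $\rho$ in case (1) follows from the Weyl dimension formula.

\begin{thm}\label{thm:bounds}
We have
\[
2D(n)-D(n+1)\ \le\ \dd(\qsc_n)\ \le\ \sum_{k\le n/2}\beta(n,k)\,e_k.
\]
\end{thm}

\subsection{A $q$-deformation}
The lower bound says that $\qsym_n^+$ is no larger than it could be if the $M_b$ with $b\in B$ generated it. They do not generate it, but they do after a deformation. The deformation is the one that Thibon--Ung \cite{TU} used to define quantum quasisymmetric functions.

Define a $\QQ[q]$-bilinear product on $\poly_n[q]$ by setting, for monomials $u$ and $v$,
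\[
u*v=q^{\sum_{i>j}\deg(u_i)\deg(v_j)}\,uv.
\]
Here $\deg$ is total degree, so the product is $\GL_r$-equivariant.

\begin{lem}\label{lem:generate}
Over $\QQ(q)$, every element $M_w*f$ with $|w|\ge1$ lies in $\sum_{b\in B}M_b*\poly_n$.
\end{lem}

\begin{proof}
The exponent of $q$ is bilinear in the degree vectors of $u$ and $v$, so $*$ is associative. It therefore suffices to treat $f=1$.

For $w=b_1\cdots b_k$ put $d_j=\deg b_1+\dots+\deg b_j$. The letter $b$ lands either in an unoccupied position or in an occupied one, so
\begin{equation}\label{eq:qshuffle}
M_b*M_w=\sum_{j=0}^kq^{d_j\deg b}M_{b_1\cdots b_j\,b\,b_{j+1}\cdots b_k}
+\sum_{j=1}^kq^{d_{j-1}\deg b}M_{b_1\cdots(bb_j)\cdots b_k},
\end{equation}
where $(bb_j)$ is a single letter. Fix a total degree. Iterating \eqref{eq:qshuffle} gives
\[
M_{v_1}*\cdots*M_{v_k}=\sum_wC_{v,w}(q)\,M_w.
\]
Here $C(q)$ is a square matrix indexed by all words of that degree; we keep the terms with $|w|>n$, although $M_w=0$ for them.

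At $q=0$, the right side of \eqref{eq:qshuffle} consists of the word $bw$ and at most one shorter word. So $C(0)$ is unitriangular when words are ordered by length. Hence $C(q)$ is invertible over $\QQ(q)$, and each $M_w$ with $|w|\ge1$ is a combination of products $M_{v_1}*\cdots*M_{v_k}$ with $k\ge1$.
\end{proof}

\subsection{The two bounds}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
The ballot monomials span a subrepresentation of $\poly_n$, namely a direct sum of $\beta(n,k)$ copies of $\mm^{\otimes k}$ for each $k\le n/2$. It surjects onto $\qsc_n$ by Theorem~\ref{thm:span}. This proves the upper bound.

For the lower bound, consider the family of equivariant maps
\[
\phi_q:\bigoplus_{k\ge1}\mm^{\otimes k}\otimes\poly_n\longrightarrow\poly_n,\qquad w\otimes f\longmapsto M_w*f.
\]
Restrict $\phi_q$ to the finite-dimensional spaces counted by $\dd$. It becomes a matrix with entries in $\QQ[q]$. The image of $\phi_1$ is $\qsym_n^+$, so by complete reducibility the rank at $q=1$ is $\dd(\qsym_n^+)$. This is at most the rank over $\QQ(q)$.

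By Lemma~\ref{lem:generate}, over $\QQ(q)$ the summand $k=1$ already has the full image. Therefore
\[
\dd(\qsym_n^+)\le\dd(\mm\otimes A^{\otimes n})=D(n+1)-D(n).
\]
Subtracting from $D(n)$ completes the proof.
\end{proof}

\section{The wall}\label{sec:wall}

It remains to compare the two bounds. Put $N=n+1$, and let $Y$ be a random variable with
\[
\PP(Y=N-k)=\binom Nk\frac{e_k}{D(N)}\qquad(0\le k\le N).
\]
In case (1), $Y$ counts the elements of $[N]$ missing from a uniformly random semistandard tableau of shape $\lambda$ with entries in $[N]$. In case (2), it counts the points missing from a uniformly random monomial of multidegree $a$. From $\binom Nk\binom{N-k}j=\binom Nj\binom{N-j}k$ we obtain
\begin{equation}\label{eq:moments}
\EE\binom Yj=\binom Nj\frac{D(N-j)}{D(N)}.
\end{equation}
In particular $\EE Y=Np$, where $p=1/\rho$. Our hypotheses give $0<p<1$.

\subsection{Real roots}
We control the fluctuations of $Y$ by the method of real roots, as in Harper \cite{Har}.

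\begin{lem}\label{lem:bernoulli}
$Y$ has the distribution of a sum of $N$ independent random variables with values in $\{0,1\}$.
\end{lem}

\begin{proof}
Up to a positive constant, we can write
\[
D(j)=j(j-1)\cdots(j-\ell+1)\prod_{c\in C}(j+c),
\]
where $1\le\ell\le n$ and $C$ is a multiset of integers greater than $-\ell$. In case (1) this is the hook-content formula \cite[Corollary 7.21.4]{St}, with $\ell=\ell(\lambda)$ and $C$ the contents of the cells outside the first column. In case (2) it follows from \eqref{eq:D}, with $\ell=1$.

We claim that $F(u)=\sum_j\binom NjD(j)u^j$ has only real roots. Start from $(1+u)^N$. Multiplying the coefficient of $u^j$ by $j(j-1)\cdots(j-\ell+1)$ gives a positive multiple of $u^\ell(1+u)^{N-\ell}$. Multiplying it by $j+c$ is the operation
\[
f\longmapsto u^{1-c}\frac{d}{du}(u^cf).
\]
If $f$ is real-rooted and divisible by $u^\ell$, then $u^cf$ is a nonconstant real-rooted polynomial. By Rolle's theorem the result is again real-rooted, and it is still divisible by $u^\ell$. This proves the claim.

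By \eqref{eq:moments}, we have $\EE(1+y)^Y=y^NF(1/y)/D(N)$. So the polynomial $\EE\,x^Y$ is real-rooted. It has nonnegative coefficients, degree at most $N$, and value $1$ at $x=1$. It therefore factors as $\prod_{j=1}^N(1-p_j+p_jx)$ with all $p_j\in[0,1]$.
\end{proof}

\subsection{Comparing the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Let $Z=(2Y-N)/N$, so that $|Z|\le1$. Write $Z_+=\max(0,Z)$ and $Z_-=\max(0,-Z)$. Since $\beta(n,k)=\binom Nk\frac{N-2k}N$, the upper bound of Theorem~\ref{thm:bounds} is $D(N)\,\EE Z_+$. Since $\EE Z=2p-1$, the lower bound is $D(N)\,\EE Z$. Putting $\Delta=\gamma-\max(0,2-\rho)$, we obtain
\begin{equation}\label{eq:gap}
0\le\Delta\le\rho\bigl(\EE Z_+-\max(0,\EE Z)\bigr)=\rho\min(\EE Z_+,\EE Z_-).
\end{equation}

For the exponential estimate we use the standard Chernoff argument. By Lemma~\ref{lem:bernoulli} and the inequality of arithmetic and geometric means, $\EE\,x^Y\le(1-p+px)^N$ for all $x>0$. Taking $x=(1-p)/p$ gives
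\[
\EE\,x^{Y-N/2}\le\bigl(4p(1-p)\bigr)^{N/2}=\theta^{N/2}.
\]
If $x\ge1$ then $Z_+\le x^{Y-N/2}$, and if $x\le1$ then $Z_-\le x^{Y-N/2}$. So \eqref{eq:gap} gives $\Delta\le\rho\,\theta^{N/2}$. As $\rho\theta=4(1-p)\le4$, we conclude that
\begin{equation}\label{eq:exp}
\Delta\le4\,\theta^{(n-1)/2}.
\end{equation}

For the uniform estimate, suppose first that $\rho\le4$. Lemma~\ref{lem:bernoulli} gives $\operatorname{Var}Y\le N/4$, so $\operatorname{Var}Z\le1/N$. If $\EE Z\ge0$ then $Z_-\le(Z-\EE Z)_-$, and otherwise $Z_+\le(Z-\EE Z)_+$. In either case
\[
\min(\EE Z_+,\EE Z_-)\le\tfrac12\,\EE|Z-\EE Z|\le\frac1{2\sqrt N},
\]
and hence $\Delta\le2/\sqrt N$.

Now suppose that $\rho>4$, so that $\theta<3/4$. For $n\ge16$ we have $n(3/4)^{n-1}\le1$, and \eqref{eq:exp} gives $\Delta\le4/\sqrt n$. For $n\le16$ we have $\Delta\le\gamma\le1\le4/\sqrt n$.
\end{proof}

\subsection{Consequences}

\begin{cor}
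Fix $r$, and let $a(n)$ be multidegrees with $a_i(n)/n\to\alpha_i$. Then
\[
\frac{\dim(\qsc_n)_{a(n)}}{\dim(\poly_n)_{a(n)}}\longrightarrow\max\Bigl(0,\ 2-\prod_{i=1}^r(1+\alpha_i)\Bigr).
\]
If $\prod_i(1+\alpha_i)<2$, then for some $\kappa>0$ we have
\[
\dim(\qsc_n)_{a}=\bigl(1+O(e^{-\kappa n})\bigr)\left(2\prod_{i=1}^r\binom{n+a_i-1}{a_i}-\prod_{i=1}^r\binom{n+a_i}{a_i}\right),
\]
where $a=a(n)$. If $\prod_i(1+\alpha_i)>2$, then the ratio tends to zero exponentially fast.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:wall}(2). In the last two cases, $\theta$ stays bounded away from $1$ and $2-\rho$ stays bounded away from $0$ for large $n$.
\end{proof}

\begin{eg}
Take two alphabets, $n=10000$, and bidegree $(3500,3500)$. Then $\rho=1.8225$. The fraction of the polynomial ring that survives lies between $0.1775$ and $0.1775+10^{-20}$.
\end{eg}

\begin{rem}\label{rem:error}
The error term cannot be removed. The equations $g_1\cdots g_5=1$ and $g_6\cdots g_{10}=1$ imply $g_1\cdots g_{10}=1$. So $\qsc_{10}$ surjects onto $\qsc_5\otimes\qsc_5$. We have $c_{(4)}(5)>0$ by Theorem~\ref{thm:bounds}, and the Pieri rule then gives $c_{(4,4)}(10)>0$. On the other hand, $\rho=182/90>2$ for this partition. We do not know how to count the classes that survive beyond the wall in general.
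\end{rem}

\begin{thebibliography}{99}

\bibitem{ABB04} J.-C. Aval, F. Bergeron, and N. Bergeron, \emph{Ideals of quasi-symmetric functions and super-covariant polynomials for $S_n$}, Adv. Math. \textbf{181} (2004), 353--367.

\bibitem{ABB06} J.-C. Aval, F. Bergeron, and N. Bergeron, \emph{Diagonal Temperley--Lieb invariants and harmonics}, S\'em. Lothar. Combin. \textbf{54A} (2006), Article B54Aq.

\bibitem{BCSZ} N. Bergeron, K. Chan, F. Soltani, and M. Zabrocki, \emph{Quasisymmetric harmonics of the exterior algebra}, arXiv:2206.02065.

\bibitem{BG} N. Bergeron and L. Gagnon, \emph{The excedance quotient of the Bruhat order, quasisymmetric varieties, and Temperley--Lieb algebras}, J. Lond. Math. Soc. (2024).

\bibitem{BGNST1} N. Bergeron, L. Gagnon, P. Nadeau, H. Spink, and V. Tewari, \emph{Equivariant quasisymmetry and noncrossing partitions}, arXiv:2504.15234.

\bibitem{BGNST2} N. Bergeron, L. Gagnon, P. Nadeau, H. Spink, and V. Tewari, \emph{The quasisymmetric flag variety: a toric complex on noncrossing partitions}, arXiv:2508.12171.

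\bibitem{GKLLRT} I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh, and J.-Y. Thibon, \emph{Noncommutative symmetric functions}, Adv. Math. \textbf{112} (1995), 218--348.

\bibitem{Hai} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002), 371--407.

\bibitem{Har} L. H. Harper, \emph{Stirling behavior is asymptotically normal}, Ann. Math. Statist. \textbf{38} (1967), 410--414.

\bibitem{Kho} M. Khovanov, \emph{Crossingless matchings and the cohomology of $(n,n)$ Springer varieties}, Commun. Contemp. Math. \textbf{6} (2004), 561--577.

\bibitem{Li} S. X. Li, \emph{Ideals and quotients of diagonally quasi-symmetric functions}, Electron. J. Combin. \textbf{24} (2017), no.~3, Paper 3.3.

\bibitem{NST} P. Nadeau, H. Spink, and V. Tewari, \emph{Quasisymmetric divided differences}, arXiv:2406.01510.

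\bibitem{St} R. P. Stanley, \emph{Enumerative Combinatorics, Vol.~2}, Cambridge University Press, 1999.

\bibitem{TU} J.-Y. Thibon and B.-C.-V. Ung, \emph{Quantum quasi-symmetric functions and Hecke algebras}, J. Phys. A \textbf{29} (1996), 7337--7348.

\end{thebibliography}

\end{document}
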